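\documentclass[a4paper,12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\f}[1]{\mathfrak{#1}}\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}\newcommand{\cN}{\mathcal N}
\newcommand{\Gh}{\Gamma_{\rm hol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{On the Quantization of Symplectic Howe Pairs\\ of Arbitrary Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balleier and Wurzbacher showed that a symplectic Howe pair of compact groups on a
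K\"ahler manifold quantizes to a Howe duality, provided the actions extend to the
complexified groups. We prove Howe duality for arbitrary connected Lie groups, on
every invariant Hilbert space of holomorphic sections, from a transversality
condition at a single point. For proper actions on complete K\"ahler manifolds
this condition is also necessary for duality in high tensor powers. In the
K\"ahler case both groups act by direct integrals of highest weight
representations, and for symplectic Howe pairs these are matched by the orbit
correspondence. For compact groups we obtain the exact decomposition without any
complexification.
\end{abstract}

\section{Introduction}

A unitary representation $\pi$ of a product $G=G_1\times G_2$ of Lie groups
carries a \emph{Howe duality} if the two factors generate each other's commutant
(see \cite{How89}):
\[ \pi(G_1)'=\pi(G_2)''. \tag{$*$} \]
When these algebras are of type I, this means that $\pi$ is a direct integral of
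irreducible representations $V\otimes W$ in which $V$ and $W$ determine each
other. The classical counterpart, for commuting hamiltonian actions of connected
groups on $(M,\omega)$ with moment maps $\Phi_1,\Phi_2$, is the \emph{symplectic
Howe condition} of Balleier and Wurzbacher \cite{BW09}. By their Lemma 2.2 it can
be written
\[ C^\infty(M)^{G_j}=\Phi_i^*C^\infty(\g_i^*)\qquad\text{for } i\ne j. \tag{H} \]
For proper actions they deduce from (H) a bijection $\Lambda$ between the
coadjoint orbits in the two moment images. Their quantization theorem
(\cite{BW09}, Thm.~4.5) says that $\Lambda$ induces a Howe duality on the
holomorphic sections of the prequantum bundle. It assumes that $M$ is K\"ahler,
that the groups are compact, that the actions extend to the complexified groups,
and that the moment maps are admissible.

The classical part was extended to non-proper actions in \cite{SV18}. On the
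quantum side, the results for non-compact groups known to us concern special
situations. They include the irreducibility theorem for transitive actions
\cite{Kob68}, where one group is trivial, and the Plancherel theorem for
biinvariant domains in Ol'shanskii semigroups \cite{Kro99}. The weaker property
of multiplicity-freeness has been derived from an antiholomorphic symmetry
\cite{FT99,Kob06}, and from coisotropy for compact groups \cite{HW90} and for
certain nilpotent groups \cite{Ara24}.

In this article the groups are arbitrary connected Lie groups, acting
holomorphically on a line bundle $L$ over a connected complex manifold $(M,J)$.
We replace (H) by the condition
\[ T_zM=\g_1z+J\g_2z\qquad\text{for some } z\in M. \tag{P} \]
In the K\"ahler case it reads $\dim G_1z+\dim G_2z=\dim M$, and for proper
actions it is strictly weaker than (H). We show that (P) alone implies $(*)$ on
every invariant Hilbert space of holomorphic sections (Theorem~\ref{comm}). In
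the K\"ahler case such a space decomposes as
\[ \cH\cong\int_A^\oplus V_{\beta_1}\otimes V_{\beta_2}\,d\mu(\beta) \tag{$**$} \]
into highest weight representations, whether or not the groups are of type I
(Theorem~\ref{dec}). Here $A\subseteq\g_1^*\times\g_2^*$ is the graph of an
affine bijection. For proper actions satisfying (H), only pairs with
$\cO_{\beta_2}=\Lambda(\cO_{\beta_1})$ occur (Theorem~\ref{orb}). For compact
groups we determine exactly which ones occur, assuming neither extension of the
actions nor admissibility (Theorem~\ref{cpt}). Finally, for proper actions on
complete K\"ahler manifolds, (P) is \emph{equivalent} to Howe duality in high
tensor powers (Theorem~\ref{conv}). For non-compact groups we do not determine
which corresponding pairs occur; the last section shows that the criterion for
compact groups does not carry over.

The proof of $(*)$ is an infinitesimal version of the real subspace method of
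Rieffel and van Daele \cite{RvD75}, and its linear model is Araki's duality
\cite{Ara63}. Reproducing kernels turn out to define KMS states. Factorial KMS
states of Lie groups that are known to be of type I were related to highest
weights in \cite{Sim23}; here type I has to be proved. Our treatment of highest
weight vectors follows holomorphic induction as in \cite{Nee10}, and the
gradient flow arguments adapt those of \cite{GS82,Sja95}.

\section{Properties of Commuting Holomorphic Actions}

Throughout, $M$ is a connected complex manifold, $G_1,G_2$ are connected Lie
groups, and $G=G_1\times G_2$ acts by holomorphic automorphisms on a holomorphic
line bundle $L\to M$. The fundamental vector field of $Y\in\g$ is again written
$Y$, and its value at $z$ is $Yz$. Hermitian products are linear in the first
variable. On $\g_\C$ and its enveloping algebra, $*$ is the antilinear
anti-involution with $Y^*=-Y$ for $Y\in\g$.

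\begin{Def}
A point $z\in M$ is a \emph{Howe point} if $T_zM=\g_1z+J\g_2z$.
\end{Def}

The fundamental vector fields are real analytic. So the Howe points form an open
set, which is dense unless it is empty.

By the \emph{K\"ahler case} we mean that $L$ has an invariant hermitian metric
whose Chern connection has curvature $-i\omega$, with $\omega$ a K\"ahler form.
The equivariant moment map $\Phi=(\Phi_1,\Phi_2)$ is then given by Kostant's
formula for the action on sections:
\begin{equation}\label{kos}
Y\cdot s=-\nabla_Ys+i\Phi^Ys,\qquad \operatorname{grad}\Phi^Y=JY .
\end{equation}
As $\Phi_1$ is $G_2$-invariant, $\g_1z$ is orthogonal to $J\g_2z$. Hence $z$ is
a Howe point if and only if $\dim G_1z+\dim G_2z=\dim M$, that is,
$\g_2z=(\g_1z)^\omega$.

An action is called \emph{proper} if it is proper modulo its kernel. For proper
actions satisfying (H), the fibres of $\Phi_i$ are the $G_j$-orbits, $i\neq j$
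(\cite{BW09}, Prop.~2.6). The orbit correspondence is
$\Lambda(\cO_{\Phi_1(y)})=\cO_{\Phi_2(y)}$.

\begin{Prop}\label{H}
In the K\"ahler case, let both actions be proper and satisfy {\rm(H)}. Then:
\begin{enumerate}
\item[(i)] Howe points exist.
\item[(ii)] For $i\ne j$ the map $M/G_j\to\g_i^*$ induced by $\Phi_i$ is proper.
In particular $\Lambda$ is a homeomorphism.
\item[(iii)] $\Phi(M)$ is closed in $\g^*$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) At a point $z$ of a principal $G_2$-orbit, the differentials of the
$G_2$-invariant functions span the annihilator of $\g_2z$. By (H) this gives
$\g_2z=(\g_1z)^\omega$.

(ii) There is a smooth $G_j$-invariant function that is proper on $M/G_j$. By
(H) it has the form $h\circ\Phi_i$, which gives properness. Thus $M/G_j$ is
homeomorphic to $\Phi_i(M)$, and both spaces $\Phi_i(M)/G_i$ are homeomorphic to
$M/G$.

(iii) We first show that the $G$-orbits are closed. Replace $G_1,G_2$ by their
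images in the Lie group of isometric holomorphic automorphisms of $L$, which
acts properly on $M$. Let $\bar G$ be the closure of $G_1G_2$. It normalizes
$\g_1$ and $\g_2$, and $\Phi_1$ is $\bar G$-equivariant. Fix $y\in M$, put
$\alpha=\Phi_1(y)$, and let $\f k$ be the Lie algebra of a maximal compact
subgroup containing $\bar G_y$. Malcev's theorem on dense analytic subgroups
(\cite{Hoc65}, Ch.~XVI) gives $[\bar\g,\bar\g]\subseteq\g_1+\g_2$ and
$\bar\g=\g_1+\g_2+\f k$. So $\bar\g=\g_1+\g_2+\f z(\f k)$.

Let $W\in\f z(\f k)$ and $Y\in\g_{1,\alpha}$. Since $\Phi_1^{-1}(\alpha)=G_2y$,
there is $Y'\in\g_2$ with $(Y+Y')y=0$, so $Y+Y'\in\f k$. Then $[W,Y]=-[W,Y']$
lies in $\g_1\cap\g_2$, which is central in $\bar\g$. As $\operatorname{ad}W$ is
semisimple, $[W,Y]=0$. Thus $W\alpha$ annihilates $\g_{1,\alpha}$, and
$\bar\g\alpha=\g_1\alpha$. This holds for every $y$, so $\bar G\alpha=G_1\alpha$.
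Therefore $\bar Gy\subseteq\Phi_1^{-1}(G_1\alpha)=Gy$, and $Gy$ is closed.

Now let $\Phi(y_n)\to\beta$. By (ii) we may assume $a_ny_n\to y$ and
$b_ny_n\to y'$ with $a_n\in G_2$, $b_n\in G_1$. Then $\Phi_1(y)=\beta_1$ and
$\Phi_2(y')=\beta_2$. The action is isometric, so $y'\in\overline{Gy}=Gy$.
Writing $y'=g_1g_2y$, we get $\Phi(g_2y)=\beta$.
\end{proof}

The next lemma is the finite-dimensional case of the modular theory of real
subspaces.

\begin{Lemma}\label{lin}
Let $E$ be a finite-dimensional hermitian space with real subspaces $K_1,K_2$
such that $\ip{K_1}{K_2}\subseteq\R$ and $E=K_1+iK_2$. Put $C_j=K_j\cap iK_j$
and $F=K_1\cap K_2$.
\begin{enumerate}
\item[(i)] There is an orthogonal decomposition $E=C_1\oplus E_0\oplus C_2$ such
that $K_j=C_j\oplus K_j^0$, where $K_j^0$ is a real form of $E_0$. Moreover
$E=(K_1+K_2)\oplus iF$.
\item[(ii)] Let $\sigma_j$ be the conjugation of $E_0$ fixing $K_j^0$. Then
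$\theta=\sigma_2\sigma_1$ is positive definite. Its eigenspaces satisfy
$\sigma_jE(\lambda)=E(1/\lambda)$ and $E(1)=F\oplus iF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For the real part of the inner product we have $K_1^\perp=iK_2$ and
$K_2^\perp=iK_1$. Hence $(\C K_2)^\perp=C_1$, $(\C K_1)^\perp=C_2$ and
$(K_1+K_2)^\perp=iF$. This gives (i), with $K_j^0=K_j\cap E_0$.

The identity $\ip{\sigma_1v}{w}=\ip{\sigma_2w}{v}$ holds on $K_1^0\times K_2^0$,
hence on $E_0\times E_0$ by antilinearity. Taking $w=\sigma_1v$ gives
$\ip{\theta v}{v}=\|\sigma_1v\|^2$. Finally
$\sigma_j\theta\sigma_j=\theta^{-1}$, and $\sigma_1=\sigma_2$ on $E(1)$.
\end{proof}

\section{Polarizations Attached to a Howe Point}\label{pol}

From now on we replace each $G_j$ by $G_j\times U(1)$, the circle acting on $L$
by scalars with generator $\mathbf 1_j$. This affects neither $(*)$ nor (H) nor
(P). The old dual space becomes the hyperplane $\beta_j(\mathbf 1_j)=1$.

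Let $X$ be $L^*$ without its zero section, and let $x\in X$ lie over a Howe
point $z$. Let $E$ be $T_xX$ with the complex structure $-J$, and let
$\kappa:\g_\C\to E$ be the complex linear extension of $Y\mapsto Yx$. Its kernel
$\f q=\f q_z$ is a subalgebra. Because of the circles,
\begin{equation}\label{span}
E=K_1+iK_2,\qquad\text{where } K_j=\kappa(i\g_j).
\end{equation}

For the rest of this section we are in the K\"ahler case, and we choose the Howe
point $z$ so that $\dim Gz$ is maximal. The connection splits $E$ as
$\overline{T_zM}\oplus\C$, with $\kappa(Y)=(Yz,i\Phi^Y(z))$. In particular
$\Phi(z)$ vanishes on $\f q$. For the product metric $\ip{K_1}{K_2}$ is real, so
Lemma~\ref{lin} applies.

Let $E_+$ and $E_-$ be the sums of the $E(\lambda)$ with $\lambda>1$ and
$\lambda<1$, respectively. Write $\kappa_j$ for the restriction of $\kappa$ to
$\g_{j,\C}$, and put
\begin{gather*}
\f n_j=\ker\kappa_j,\qquad \f p_j=\kappa_j^{-1}(E_0),\qquad
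\f l_j=\f p_j\cap\g_j,\qquad \f h=\f q\cap\g,\\
\f u_1=\kappa_1^{-1}(E_+),\quad \f u_2=\kappa_2^{-1}(E_-),\quad
\f m_j=\g_j\cap\kappa_j^{-1}(E(1)),\quad \f b_j=\f m_{j,\C}+\f u_j .
\end{gather*}
Let $\f u=\f u_1\oplus\f u_2$ and $\f b=\f b_1\oplus\f b_2$.

\begin{Lemma}\label{alg}
\begin{enumerate}
\item[(i)] $\f p_j=\f l_{j,\C}+\f n_j$ is a subalgebra with ideal $\f n_j$, and
$\g_{j,\C}=\f n_j^*+\f p_j$. For the Lie bracket on $E_0\cong\f p_1/\f n_1$, the
$\sigma_j$ are anti-automorphisms and $\theta$ is an automorphism.
\item[(ii)] $\g_{j,\C}=\f u_j^*+\f m_{j,\C}+\f u_j$ and $\g_\C=\f b^*+\f q$.
\item[(iii)] $\f h$ projects onto $\f m_1$ and $\f m_2$. Moreover
$[\f m_j,\f m_j]\subseteq\f n_j$ and $[\f b_j,\f b_j]\subseteq\f u_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The image of $\kappa_j$ is $C_j\oplus E_0$. Hence $\f p_j$ is the projection
of $\f q$ to $\g_{j,\C}$, a subalgebra in which $\f n_j$ is an ideal. We have
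$\kappa(i\f l_j)=K_j^0$, so $\kappa$ maps $\f l_{j,\C}$ onto $E_0$ and turns $*$
into $\sigma_j$. If $Z=a+ib$ with $a,b\in i\g_j$, then $Z\in\f n_j$ means
$\kappa a=-i\kappa b$, and in that case $\kappa Z^*=2\kappa a$. Thus
\begin{equation}\label{nstar}
\kappa(\f n_j^*)=C_j .
\end{equation}
This gives both decompositions. If $Z_1-Z_2$ and $Z_1'-Z_2'$ lie in $\f q$, with
$Z_j,Z_j'\in\f p_j$, then so does $[Z_1,Z_1']+[Z_2,Z_2']$. So $\f p_1$ and
$\f p_2$ induce opposite brackets on $E_0$, and both $\sigma_j$ reverse them.

(ii) This follows from $\kappa(\f u_1^*)=C_1+E_-$, $\kappa(\f u_2^*)=C_2+E_+$ and
$\kappa(\f m_{j,\C})=E(1)$.

(iii) The first claim holds because $\kappa(i\f m_1)=\kappa(i\f m_2)=F$. The
orbits near $x$ form a foliation, so the isotropy algebra $\f h$ acts trivially
on $E/\kappa(\g)$. Hence for $Y,Y'\in\f m_j$ the vector $\kappa(i[Y,Y'])$ lies in
$F\cap\kappa(\g)$. This space is zero by Lemma~\ref{lin}(i). The last claim now
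follows from $[E(\lambda),E(\mu)]\subseteq E(\lambda\mu)$.
\end{proof}

We define the affine space
\[ A=\{\beta\in\g^*\mid \beta|_{\f u}=0,\ \beta|_{\f h}=0,\
\beta(\mathbf 1_1)=\beta(\mathbf 1_2)=1\}. \]
Choose $Y_1,\dots,Y_r\in\f m_1$ such that the $Y_az$ form a basis of $\f m_1z$.
Let $\Sigma\subseteq M$ be the orbit of $z$ under the local flows of the fields
$Y$ and $JY$, $Y\in\f m_1$. It is a connected immersed complex submanifold.

\begin{Prop}\label{aff}
The projections $A\to\g_j^*$ are injective, and the $\beta(Y_a)$ are affine
coordinates on $A$. The set $\Phi(\Sigma)$ is contained in $A$ and is a
neighbourhood of $\Phi(z)$ in $A$.
\end{Prop}

\begin{proof}
By Lemma~\ref{alg}, $\beta\in A$ is determined by its restriction to either
$\f m_j$, and hence by the $\beta(Y_a)$.

Put $\f r=\f u+\f u^*+\f h_\C$. We claim that $\f r=\f q+\f q^*$. The algebra
$\f q$ is spanned by $\f n_1$, $\f n_2$ and the differences $Z_1-Z_2$ with
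$Z_j\in\f l_{j,\C}$ and $\kappa Z_1=\kappa Z_2\in E(\lambda)$. These all lie in
$\f r$. Conversely, let $\beta\in\g^*$ vanish on $\f q$. Then $i\beta$ induces a
complex linear form on $E$ that is real on $K_1$ and $K_2$. Such a form vanishes
on $C_1$ and $C_2$ and is $\theta$-invariant on $E_0$. So $\beta$ vanishes on
$\f r$, which proves the claim.

By Lemma~\ref{alg}(iii), $\f r$ is stable under $\operatorname{ad}\f m_1$. For
$y\in\Sigma$, the algebra $\f q_y$ is conjugate to $\f q$ under the group
generated by $\exp(\operatorname{ad}\f m_{1,\C})$. Hence
$\f q_y+\f q_y^*\subseteq\f r$. Equality holds at $z$, and therefore on a dense
subset of $\Sigma$ by analyticity. Since $\Phi(y)$ vanishes on $\f q_y$,
continuity gives $\Phi(\Sigma)\subseteq A$. Finally, by \eqref{kos} the matrix
$(d\Phi^{Y_a}(JY_bz))$ is the Gram matrix of the $Y_az$, so it is invertible.
\end{proof}

Thus $A$ is the affine continuation of the orbit correspondence near $z$.

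\begin{Def}
Let $\beta_j\in\g_j^*$ vanish on $\f u_j$. We denote by $V_{\beta_j}$, if it
exists, an irreducible unitary representation of $G_j$ with an analytic unit
vector $v$ such that $Zv=i\beta_j(Z)v$ for all $Z\in\f b_j$.
\end{Def}

\begin{Rem}\label{hw}
(1) By the Poincar\'e--Birkhoff--Witt theorem (PBW), $\beta_j$ determines the
Taylor series of $\ip{gv}{v}$, and hence $V_{\beta_j}$. Also by PBW,
$\C v+\f u_j^*\cU(\g_{j,\C})v$ is dense. So every smooth vector killed by
$\f u_j$ is a multiple of $v$, and $V_{\beta_j}$ determines $\beta_j$.

(2) The orbit of $[v]$ in projective space is complex, so its moment map is a
covering of $\cO_{\beta_j}$. Thus $V_{\beta_j}$ is a coherent state
representation attached to $\cO_{\beta_j}$. For compact $G_j$ it is the
Borel--Weil module of this orbit.
\end{Rem}

\section{Howe Duality on Spaces of Holomorphic Sections}

An \emph{invariant Hilbert space} is a Hilbert space $\cH$, continuously included
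in $\Gh(M,L)$, on which $G$ acts by a unitary representation $\pi$. The basic
example is the space of $L^2$ holomorphic sections.

Regard sections as functions on $X$, and define $\xi_x\in\cH$ by
$s(x)=\ip{s}{\xi_x}$. The map $x\mapsto\xi_x$ is antiholomorphic and equivariant.
Fix $x$ over a Howe point and put $\xi=\xi_x$. Then $\xi$ is an analytic vector,
and $Z\xi$ depends only on $\kappa(Z)$. The space $\cP=\cU(\g_\C)\xi$ is dense:
since $\kappa$ is onto, a section orthogonal to $\cP$ vanishes to infinite order
at $x$.

We use two standard facts. A bounded operator commuting with a Lie group
preserves its smooth and its analytic vectors, and commutes there with the
enveloping algebra. The closure of a Lie algebra module of analytic vectors is
stable under the connected group.

The first theorem requires no metric on $M$ or $L$.

\begin{Thm}\label{comm}
If there is a Howe point, then $\pi(G_1)'=\pi(G_2)''$ on every invariant Hilbert
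space.
\end{Thm}

\begin{proof}
In this proof we put $E=\g_\C\xi$, with the inner product of $\cH$, and
$K_j=i\g_j\xi$. Commuting symmetric operators give $\ip{K_1}{K_2}\subseteq\R$. By
\eqref{span}, Lemma~\ref{lin} applies. Put
$\f n_j=\{Z\in\g_{j,\C}\mid Z\xi=0\}$. As in \eqref{nstar}, $\f n_j^*\xi=C_j$.
Consider the real subspaces
\[ R_j=\{u\xi\mid u=u^*\in\cU(\g_{j,\C})\},\qquad
N=\operatorname{span}\,\f n_1^*\f n_2^*\cP . \]
We claim that
\begin{equation}\label{key}
\cP=R_1+iR_2+N .
\end{equation}
Filter $\cP$ by the degree in $\cU(\g_\C)$. Then $\cP_{(0)}=\R\xi+i\R\xi$. For
$n\ge1$ the assignment $(Z_1\xi)\cdots(Z_n\xi)\mapsto Z_1\cdots Z_n\xi$ is a
well-defined surjection
\[ S^nE=\bigoplus_{a+b+c=n}S^aC_1\cdot S^bC_2\cdot S^cE_0
\longrightarrow\cP_{(n)}/\cP_{(n-1)} . \]
By induction it suffices to represent the image of each summand by elements of
$R_1+iR_2+N$.
\begin{itemize}
\item If $a,b\ge1$, the image is represented by elements of $N$.
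\item If $a\ge1$ and $b=0$, it is represented by sums of vectors $Z^*u\xi$ with
$Z\in\f n_1$ and $u\in\cU(\g_{1,\C})$. Such a vector equals $(Z^*u+u^*Z)\xi$, so
it lies in $R_1$.
\item If $a=0$ and $b\ge1$, the same argument applies with $R_2$. The summand is
a complex space, so we may use $iR_2$ instead.
\item Let $a=b=0$. The fixed space $S^n_\R K_j^0$ of $S^n\sigma_j$ is represented
by symmetrized products of symmetric operators, hence by elements of $R_j$. On
$S^n_\R K_1^0\cap iS^n_\R K_2^0$ we have $S^n\theta=-1$. Since $\theta$ is
positive, this intersection is zero. By dimension,
$S^nE_0=S^n_\R K_1^0\oplus iS^n_\R K_2^0$.
\end{itemize}
This proves \eqref{key}.

Let $S\in\pi(G_2)'$ and $T\in\pi(G_1)'$ be self-adjoint. Then $\ip{S\xi}{R_2}$ is
real and $\ip{S\xi}{N}=0$. So $S\xi$ is real-orthogonal to $iR_2+N$. For the same
reason, so is $R_1$. By \eqref{key} and the density of $\cP$, the vector $S\xi$
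lies in the closure of $R_1$. Since $\ip{T\xi}{R_1}$ is real, $\ip{T\xi}{S\xi}$
is real. In other words,
\[ \ip{[S,T]\xi}{\xi}=0 . \]
By bilinearity this holds for all $S\in\pi(G_2)'$ and $T\in\pi(G_1)'$. For
$a,a'\in\pi(G_1)$ and $b,b'\in\pi(G_2)$ we may apply it to
\[ [a'Sa,\,b'Tb]=a'b'[S,T]ab . \]
As $\xi$ is cyclic for $G$, we get $[S,T]=0$. Hence
$\pi(G_1)'\subseteq\pi(G_2)''$. The reverse inclusion holds because the actions
commute.
\end{proof}

We return to the K\"ahler case and to the notation of Section~\ref{pol}. The next
lemma plays the exponential decay of Boltzmann weights against the finite
dimension of $E_+$.

\begin{Lemma}\label{ground}
Every non-zero invariant Hilbert space contains a non-zero vector that is
analytic for $G_1$ and is killed by $\f u_1$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the KMS relation.} Let $\cP_0=\cU(\f p_1)\xi$, with closure
$\cH_0$. The ideal $\f n_1$ kills $\cP_0$. Hence $\cH_0\perp\f n_1^*\cP$, and
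$\cU=\cU(E_0)$ acts on $\cP_0$. The formal adjoint of $u\in\cU$ is
$u^*=\sigma_1(u)$.

An element $Z\in\f l_{2,\C}$ acts on $\cP_0$ by $u\xi\mapsto u\,\kappa(Z)\xi$.
So for $w\in\cU$ the operator $r(w):u\xi\mapsto uw\xi$ is well defined, with
formal adjoint $r(\sigma_2w)$. It follows that
\[ \ip{u^*\xi}{v^*\xi}=\ip{r(u^*)v\xi}{\xi}=\ip{v\xi}{\theta(u)\xi}
\qquad(u,v\in\cU). \]
Say that $u$ has \emph{weight} $\lambda$ if $\theta(u)=\lambda u$. For such $u$,
taking $v=u$ gives
\begin{equation}\label{kms}
\|u^*\xi\|^2=\lambda\|u\xi\|^2 .
\end{equation}
Taking $v=1$ gives $\ip{u\xi}{\xi}=0$ unless $\lambda=1$. Hence different weights
give orthogonal vectors, and $D_tu\xi=\lambda^{it}u\xi$ defines a unitary group
on $\cH_0$.

\emph{Step 2: a proper submodule.} Let $t_1,\dots,t_d$ be a basis of $E_+$ with
weights $\lambda_a>1$. (If $d=0$, the vector $\xi$ itself will do.) Choose $n$ so
large that $\mu_a=\lambda_a^n$ satisfies $\sum_a\mu_a^{-1}<1$, and put
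$w_a=t_a^n$. Let $P$ be the projection onto the closure $\cN$ of
$\sum_a\cU w_a\xi$. We claim that $P\xi\neq\xi$.

The operator $\cP_0^d\to\cH_0$, $(v_a)\mapsto\sum_ar(w_a)v_a$, has a densely
defined adjoint, so it is closable. Its graph is an $\f l_1$-module of analytic
vectors, so its closure commutes with $\exp\f l_1$. Let
$(B_1,\dots,B_d):\cH_0^d\to\cH_0$ be the partial isometry in the polar
decomposition of the closure. Then $\sum_aB_aB_a^*=P$. By uniqueness of the polar
decomposition, $B_a$ commutes with $\exp\f l_1$, and $D_tB_a=\mu_a^{it}B_aD_t$.
Therefore $B_a^*\xi$ is a limit of vectors $u\xi$ with $u$ of weight
$\mu_a^{-1}$. For such $u$, \eqref{kms} gives
\[ |\ip{B_a^*\xi}{u\xi}|=|\ip{u^*\xi}{B_a\xi}|\le\mu_a^{-1/2}\|u\xi\|\,\|\xi\| . \]
Hence $\|B_a^*\xi\|\le\mu_a^{-1/2}\|\xi\|$, and
$\|P\xi\|^2=\sum_a\|B_a^*\xi\|^2<\|\xi\|^2$.

\emph{Step 3.} The closure $\cN'$ of $\sum_a\cU(\g_{1,\C})w_a\xi$ is
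$G_1$-stable. By PBW and Lemma~\ref{alg}(i), it lies in the closure of
$\cN+\f n_1^*\cP$. So it is orthogonal to $\xi-P\xi$. The projection
$Q\in\pi(G_1)'$ onto $\cN'^\perp$ therefore satisfies $Q\xi\ne0$.

On the other hand, $Qu\xi=0$ for all $u$ in the left ideal $\sum_a\cU(E_+)t_a^n$.
This ideal is $\theta$-stable. It has finite codimension in $\cU(E_+)$, because
its associated graded ideal contains all $t_a^n$. So it contains every element of
sufficiently large weight. Choose $u\in\cU(E_+)$ of maximal weight with
$Qu\xi\ne0$. Then $Qu\xi$ is analytic for $G_1$ and is killed by $\f n_1$ and by
$E_+$, hence by $\f u_1$.
\end{proof}

\begin{Thm}\label{dec}
In the K\"ahler case, assume that there is a Howe point.
\begin{enumerate}
\item[(i)] Every irreducible invariant Hilbert space is isomorphic to
$V_{\beta_1}\otimes V_{\beta_2}$ for a unique $\beta\in A$. Its highest weight
section does not vanish at $z$.
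\item[(ii)] Every invariant Hilbert space has a decomposition $(**)$ for some
measure $\mu$ on $A$. Each of $V_{\beta_1}$, $V_{\beta_2}$ determines the other.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) By irreducibility, $\pi(G_1)''$ is a factor. Take a unit vector $v$ as in
Lemma~\ref{ground}. Let $\cK$ and $\cK_0$ be the closures of $\cU(\g_{1,\C})v$
and $\cU(\f m_{1,\C})v$. By PBW, $\cK_0$ is the orthogonal complement of
$\f u_1^*\cU(\g_{1,\C})v$ in $\cK$. So it contains all smooth vectors of $\cK$
that are killed by $\f u_1$. Consequently the commutant of $G_1$ on $\cK$
preserves $\cK_0$, and it acts faithfully there because $v$ is cyclic.

By Lemma~\ref{alg}(iii), $\exp\f m_1$ generates an abelian group of operators on
$\cK_0$. This group has the cyclic vector $v$, so its commutant is abelian. Thus
the commutant of $G_1$ on $\cK$ is abelian. It is also a factor, so $\cK$ is
irreducible.

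For $m\in\exp\f m_1$, the vector $v'=\pi(m)v$ is analytic and killed by $\f u_1$.
We have $\ip{uv'}{v'}=\ip{uv}{v}$ for $u\in\cU(\f m_{1,\C})$, and hence by PBW
for all $u\in\cU(\g_{1,\C})$. So $v$ and $v'$ have the same positive definite
function, and $v'\in\C v$ by irreducibility. Therefore $\cK=V_{\beta_1}$, where
$i\beta_1(Y)=\ip{Yv}{v}$.

It follows that $\cH=V_{\beta_1}\otimes W$ with $W$ irreducible for $G_2$.
Interchanging the indices replaces $\theta$ by $\theta^{-1}$ and gives
$W=V_{\beta_2}$. Let $s$ be the tensor product of the two highest weight vectors.
By Lemma~\ref{alg}(ii), $\cP=\cU(\f b^*)\xi$. Since $s$ is a $\f b$-eigenvector
and $\cP$ is dense, $\ip s\xi\ne0$, that is, $s(z)\neq0$. For
$Y\in\f h\subseteq\f b$ we have $i\beta(Y)\ip s\xi=-\ip s{Y\xi}=0$. Hence
$\beta\in A$. Uniqueness follows from Remark~\ref{hw}.

(ii) By Theorem~\ref{comm}, $\pi(G)'$ is abelian for every invariant Hilbert
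space. In this situation each such space is a direct integral of pairwise
inequivalent irreducible invariant Hilbert spaces (\cite{FT99}, Thms.~1 and~2,
applied to functions on $X$). Apply (i) to these. In each of them the highest
weight line is $(\f u^*\cP)^\perp$, so $\beta$ varies measurably and may be taken
as the parameter. The last assertion follows from Remark~\ref{hw} and
Proposition~\ref{aff}.
\end{proof}

\section{Geometric Quantization and the Orbit Correspondence}

We now impose (H) and show that the duality is induced by $\Lambda$ itself.

\begin{Thm}\label{orb}
In the K\"ahler case, let both actions be proper and satisfy {\rm(H)}. Then
Theorems~\ref{comm} and~\ref{dec} apply. If $V_{\beta_1}\otimes V_{\beta_2}$,
$\beta\in A$, is realized as an invariant Hilbert space, then $\beta\in\Phi(M)$.
In particular $\cO_{\beta_2}=\Lambda(\cO_{\beta_1})$, and every measure $\mu$ in
$(**)$ is concentrated on such pairs.
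\end{Thm}

\begin{proof}
Howe points exist by Proposition~\ref{H}(i). Let $s$ be the highest weight
section. Put $c_a=\Phi^{Y_a}-\beta(Y_a)$ and $f=\sum_ac_a^2$. Let $y(t)$ be the
integral curve through $z$ of the $G_2$-invariant vector field
\[ -\tfrac12\operatorname{grad}f=-\sum_ac_aJY_a . \]
It stays in $\Sigma$, and $f$ is non-increasing along it. By
Proposition~\ref{aff}, $\Phi(y(t))$ stays in a compact subset of $A$. By
Proposition~\ref{H}(ii), $y(t)$ stays in $G_2C$ for some compact $C\subseteq M$.
In particular it is defined for all $t\ge0$.

By \eqref{kos}, $\nabla_{Y_a}s=ic_as$. As $s$ is holomorphic,
$\nabla_{JY_a}s=-c_as$. Therefore
\[ \frac{d}{dt}\log|s(y(t))|=f(y(t)) . \]
Now $|s|$ is bounded on $G_2C$, because $|s(gy)|=|(g^{-1}s)(y)|$ and
$\|g^{-1}s\|=\|s\|$. Hence $f(y(t))\to0$, that is, $\Phi(y(t))\to\beta$. By
Proposition~\ref{H}(iii), $\beta\in\Phi(M)$.
\end{proof}

Let $G$ now be compact. Call an orbit $Gy$ \emph{quantizable} if $\beta=\Phi(y)$
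is integral, meaning that $i\beta$ is the differential of a character
$\chi_\beta$ of $G_\beta$, and if $G_y$ acts on $L_y$ by $\chi_\beta$. In the
next theorem $V_{\beta_j}$ denotes the Borel--Weil module of $\cO_{\beta_j}$.

\begin{Thm}\label{cpt}
In the K\"ahler case, let $G_1$ and $G_2$ be compact and satisfy {\rm(H)}. Then
\[ \Gh(M,L)\cong\widehat{\bigoplus_{Gy\ \rm quantizable}}\
V_{\Phi_1(y)}\otimes V_{\Phi_2(y)} , \]
where the sum is completed in the Fr\'echet topology.
\end{Thm}

\begin{proof}
The $G$-finite sections are dense. Every finite-dimensional invariant subspace
can be made an invariant Hilbert space, so all multiplicities are at most one by
Theorem~\ref{comm}. Suppose that an irreducible representation occurs. By
Proposition~\ref{H}(ii), $\Phi$ is proper. So the curve in the preceding proof
accumulates at a point $y$ with $\Phi(y)=\beta$ and $s(y)\ne0$. The group
$G_\beta\supseteq G_y$ acts on $s$ by $\chi_\beta$. Hence $Gy$ is quantizable.

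Conversely, let $Gy$ be quantizable and $\beta=\Phi(y)$. Let $L_\beta$ be the
prequantum bundle of $\cO_\beta$. Put $M'=M\times\overline{\cO_\beta}$ and
$L'=L\boxtimes\overline{L_\beta}$. We must find a non-zero invariant holomorphic
section of $L'$.

The moment map $\Phi'$ of $M'$ is proper. Its zero set is the single orbit
through $(y,\beta)$, which is isotropic and hence totally real. By assumption
$L'$ has a non-zero invariant section along this orbit. This section is real
analytic, so it extends holomorphically to the complexification of the orbit, and
from there to a Stein neighbourhood in $M'$. Put $f=\|\Phi'\|^2$ for an invariant
norm. By averaging we obtain a non-zero invariant holomorphic section $\sigma$
near $\{f\le\varepsilon\}$, for some $\varepsilon>0$.

Let $\varphi_t$, $t\ge0$, be the flow of $\eta=-\frac12\operatorname{grad}f$. At
a point $p$ we have $\eta=-JY$, where $Y\in\g$ is dual to $\Phi'(p)$. By
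\eqref{kos}, $\nabla_\eta\sigma=f\sigma$. Solving this equation along the
trajectories extends $\sigma$ to a smooth invariant section on the open set
$U=\bigcup_t\varphi_t^{-1}\{f<\varepsilon\}$, with
\begin{equation}\label{decay}
|\sigma(p)|=|\sigma(\varphi_tp)|\exp\Big(-\int_0^tf(\varphi_\tau p)\,d\tau\Big).
\end{equation}
In particular $\sigma$ is bounded.

We show that $\sigma$ is holomorphic on $U$. Along a trajectory, the set of times
at which $\sigma$ is locally holomorphic is open and contains all large times. So
it suffices to treat a point $p$ such that $\sigma$ is holomorphic near
$\varphi_tp$ for all $t>0$. Near $p$ the vector fields of $\g_\C$ integrate to a
local holomorphic action of $G^\C$ on $L'$. Fix a small $t>0$. For $p'$ near $p$
we have
\[ \varphi_tp'=g(p')p',\qquad \sigma(p')=g(p')^{-1}\sigma(g(p')p'), \]
where $g(p')\in G^\C$ is close to $1$ and continuous in $p'$. Near $\varphi_tp$
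the section $\sigma$ is holomorphic and invariant, hence invariant under the
local action. So for $p'$ close to $p$ we may replace $g(p')$ by $g(p)$ in the
second formula. This shows that $\sigma$ is holomorphic near $p$.

If $p\notin U$, then $f\ge\varepsilon$ along the trajectory of $p$. By
\eqref{decay}, $\sigma(p')\to0$ as $p'\to p$. So the extension of $\sigma$ by
zero is continuous, and it is holomorphic outside its zero set. By Rad\'o's
theorem it is holomorphic on $M'$.
\end{proof}

\begin{Rem}
The sum in \cite{BW09}, Thm.~4.5, runs over all integral points of $\Phi_1(M)$.
It has to be read with the above condition on $G_y$. Indeed, let
$U(1)\times U(1)$ act on $\C$ by $w\mapsto a^2b^2w$. Then (H) holds, but only the
even points of the moment image occur.
\end{Rem}

\section{Necessity of the Pointwise Condition}

We stay in the K\"ahler case. Let $L_0$ be an equivariant hermitian holomorphic
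line bundle whose curvature satisfies
$i\Theta(L_0)+\operatorname{Ric}(\omega)\ge-c\,\omega$ for some constant $c$. The
canonical bundle always qualifies. So does the trivial bundle if the Ricci
curvature is bounded below, for instance if $M$ is compact. Let $\cH_k$ be the
space of $L^2$ holomorphic sections of $L^k\otimes L_0$.

\begin{Thm}\label{conv}
Let both actions be proper, and let $M$ admit a complete K\"ahler metric. The
following are equivalent:
\begin{enumerate}
\item[(i)] $\dim G_1z+\dim G_2z=\dim M$ for some $z\in M$;
\item[(ii)] $\cH_k$ carries a Howe duality for every $k\geq1$;
\item[(iii)] $\cH_k$ carries a Howe duality for infinitely many $k\geq1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Theorem~\ref{comm} shows that (i) implies (ii), and (ii) implies (iii). Assume
(iii). Let $P_k$ be the orthogonal projection onto $\cH_k$. Let $f$ and $h$ be
bounded smooth real functions, invariant under $G_1$ and $G_2$ respectively. The
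Toeplitz operators $T_f=P_kf$ and $T_h=P_kh$ on $\cH_k$ lie in $\pi(G_1)'$ and
$\pi(G_2)'$. So they commute for infinitely many $k$.

We deduce that $\{f,h\}=0$. For compact $M$ this follows from \cite{BMS94}. In
general we use peak sections, as in \cite{Tia90}. Fix $z$ and subtract constants
so that $f(z)=h(z)=0$. Choose coordinates $w_1,\dots,w_n$ centred at $z$ and a
holomorphic frame $e$ of $L$ with $|e|^2=\exp(-|w|^2+O(|w|^3))$. Put
$s_k=k^{n/2}\chi\,e^k\otimes e_0$, where $e_0$ is a holomorphic frame of $L_0$
and $\chi$ is a cut-off function with small support, equal to $1$ near $z$.

For large $k$ and compactly supported smooth sections $u$, the $L^2$ estimate of
\cite{Dem82}, Thm.~4.1, gives $\|u-P_ku\|^2\le Ck^{-1}\|\bar\partial u\|^2$.
Hence $s_k$ and $w_as_k$ are exponentially close to $\cH_k$.

Next we show $P_k(\sqrt k\,\bar w_as_k)\to0$. Pair $\sqrt k\,\bar w_as_k$ with a
unit vector of $\cH_k$. By the Cauchy--Schwarz inequality we make a uniform error
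$o(1)$ if we integrate only over $|w|\le k^{-2/5}$ and replace the weight by a
constant multiple of $e^{-k|w|^2}$. The resulting integral vanishes by the mean
value property.

Write $f=\sum_a(f_aw_a+\bar f_a\bar w_a)+O(|w|^2)$, and similarly for $h$. The
preceding estimates give
$\sqrt k\,T_fP_ks_k=\sqrt k\sum_af_aw_as_k+o(1)$. Therefore
\[ k\,\ip{[T_f,T_h]P_ks_k}{P_ks_k}\longrightarrow
c'\sum_a(h_a\bar f_a-f_a\bar h_a),\qquad c'>0 . \]
The limit is a non-zero constant times $\{f,h\}(z)$, which thus vanishes.

Finally, let $z$ lie on principal orbits of both groups. The hamiltonian vector
fields of the functions $f$ and $h$ span $(\g_1z)^\omega$ and $(\g_2z)^\omega$ at
$z$. Hence $(\g_1z)^\omega\subseteq\g_2z$, which gives (i).
\end{proof}

\section{Examples}

The following examples show what the theorems add, and where they stop.

\subsection{$(U(n),U(m))$ on the matrix ball}
Let $M=\{z\in\operatorname{Mat}(n\times m;\C)\mid zz^*<1\}$, and let $L$ be
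trivial with metric $\det(1-zz^*)$. Up to a constant factor, the equivariant
diffeomorphism $z\mapsto(1-zz^*)^{-1/2}z$ turns the moment maps into those of
\cite{BW09}, Sect.~5.1. So (H) holds. The actions do not extend to the
complexified groups, but Theorem~\ref{cpt} applies and gives the
$GL(n)$--$GL(m)$ duality. For $n=m$, the commutant property on the weighted
Bergman spaces appears in \cite{QB22}.

With the flat K\"ahler form on the same domain, Howe points still exist. Now the
moment image is bounded, although all polynomials are sections. So (H) cannot be
weakened to (P) in Theorem~\ref{orb}.

\subsection{$(SU(2),U(1))$ on $\C^2$}
Every $z\neq0$ is a Howe point. The $U(1)$-invariant function $|z|^2$ is a
multiple of $\|\Phi_1\|$, and it is not a smooth function of $\Phi_1$. Thus (H)
is not necessary for Howe duality.

\subsection{Non-compact pairs}
Let $K\subseteq\C^n$ be a real subspace, and let $G_1,G_2$ be the Heisenberg
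groups over $K$ and $K^\omega$. Every point is a Howe point, and on Fock space
Theorem~\ref{comm} is the finite-dimensional case of \cite{Ara63}.

Let $H$ be any real form of a connected complex Lie group $H^\C$, acting from
the left and from the right. The identity is a Howe point, so Howe points are
dense. Hence $(*)$ holds for every biinvariant Hilbert space of holomorphic
functions on every biinvariant domain in $H^\C$. No invariant cone is needed, in
contrast with \cite{Kro99}.

Finally, let $G_2$ be trivial, and let $G_1$ be the universal cover of
$Sp(2n,\R)$, $n\ge2$, acting on the Siegel disc with a positive multiple of the
Bergman form. The moment map is a closed embedding, so (H) holds, and the
isotropy group acts on the fibre of $L$ by the character required in
Theorem~\ref{cpt}. If the multiple lies in a gap of the Wallach set, there is no
non-zero invariant Hilbert space \cite{VR76}. For non-compact groups, unitarity
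is therefore a further condition on the pairs allowed by Theorem~\ref{orb}.

\end{document}
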